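\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ME}{\widetilde{E}_k}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{Unconditional equipartition of energy\\ for two-dimensional water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the virial theorem of Alazard and Zuily, the potential energy of a periodic gravity wave and a modified kinetic energy have the same average over $[0,T]$, up to an error of size $1/T$ times the largest slope of the free surface. We remove the slope from this estimate for two-dimensional flows. Every global regular solution, of any size and in finite or infinite depth, satisfies equipartition at the optimal rate $1/T$. This rests on new a priori bounds: the amplitude of a global solution grows at most like $t^{2/3}$, and for large times the $L^3$-norm of the elevation is controlled by the energy alone. In higher dimensions we replace the slope by the square root of the amplitude.
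\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Linear water waves share their energy equally, on average, between its kinetic and potential forms. Waves of finite amplitude do not. This goes back to Rayleigh~\cite{Ray}, and was studied further by Starr~\cite{Starr} and Platzman~\cite{Pla} for progressive waves and by Mack and Jay~\cite{MJ} for standing waves. The conservation laws of the full problem, including an identity of virial type, were analysed by Benjamin and Olver~\cite{BO}. Alazard and Zuily~\cite{AZ} found an exact virial identity which restores the balance, by giving different weights to the vertical and horizontal velocities in the kinetic energy. Yang~\cite{Yang} extended it to two fluids, surface tension and overhanging interfaces, with applications to instability.

Such an identity yields equipartition for large times exactly when the virial is $o(t)$. For a particle in a confining potential the virial is bounded by the energy. For water waves it is not: a thin vertical jet of height $H$ and energy $1$ can have a virial of order $\sqrt H$. Accordingly, the estimate given in~\cite{AZ} for arbitrary solutions involves the maximal slope of the free surface, for which no a priori bound is known.

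We prove that, for two-dimensional flows, the virial of every global solution is bounded. Equipartition therefore holds with no assumption on the slope, the amplitude or the velocity.

\subsection{The equations}

Let $\T=\R/2\pi\mathbb Z$, $d\ge1$, $g>0$ and $h\in(0,+\infty]$. The fluid occupies the domain
$$
\Omega(t)=\{(x,y)\in\T^d\times\R:\ -h<y<\eta(t,x)\},
$$
so that two-dimensional flows correspond to $d=1$. The velocity potential $\phi$ and the pressure $P$ satisfy
\begin{equation}\label{WW}
\left\{
\begin{aligned}
&\Delta_{x,y}\phi=0,\quad \partial_t\phi+\tfrac12|\nabla_{x,y}\phi|^2+P+gy=0&&\text{in }\Omega(t),\\
&P=0,\quad \partial_t\eta=\partial_y\phi-\nabla_x\eta\cdot\nabla_x\phi&&\text{on }y=\eta,\\
&\partial_y\phi=0&&\text{on }y=-h.
\end{aligned}
\right.
\end{equation}
If $h=+\infty$, the last line is replaced by $\nabla_{x,y}\phi\in L^2(\Omega(t))$. We write $\psi$, $V$ and $B$ for the traces of $\phi$, $\nabla_x\phi$ and $\partial_y\phi$ on $y=\eta$. The class of solutions is that of~\cite{AZ}.

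\begin{defi}
A solution is \emph{regular} on a time interval if $(\eta,\psi)$ is continuous in time with values in $H^s(\T^d)\times H^s(\T^d)$ for some $s>2+d/2$, and if $\int\eta\dd x=0$ and $\min_x\eta>-h/2$ at each time. It is \emph{global} if the interval is $[0,+\infty)$.
\end{defi}

The kinetic and potential energies are
$$
E_k=\frac12\iint_{\Omega(t)}|\nabla_{x,y}\phi|^2\dd y\dd x,\qquad E_p=\frac g2\int_{\T^d}\eta^2\dd x,
$$
and $E=E_k+E_p$ is conserved. Set also
$$
\ME=\iint_{\Omega(t)}\Big(\frac34(\partial_y\phi)^2+\frac14|\nabla_x\phi|^2\Big)\dd y\dd x,\qquad
\cB=\frac h4\int_{\T^d}|\nabla_x\phi(t,x,-h)|^2\dd x,
$$
with $\cB=0$ if $h=+\infty$. The average of a function over $[0,T]$ is denoted by $\langle\cdot\rangle_T$.

\subsection{Equipartition theorem}

The virial theorem \cite[Theorem 1.3]{AZ} states that regular solutions satisfy
\begin{equation}\label{virial}
\frac12\ddt\int_{\T^d}\eta\psi\dd x=\ME+\cB-E_p .
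\end{equation}
The estimate deduced from it in \cite[Corollary 1.6]{AZ} is
\begin{equation}\label{AZest}
\big|\langle\ME+\cB-E_p\rangle_T\big|\le\frac{CE}{T}\Big(1+\|\nabla_x\eta\|_{L^\infty([0,T]\times\T^d)}\Big).
\end{equation}
In our main result the initial data enter only through $E$ and
$$
K_0=1+\|\eta(0)\|_{L^\infty}+\|B(0)\|_{L^\infty}^2 .
$$

\begin{theo}[Equipartition of energy]\label{T:main}
Let $d=1$, $g>0$ and $h\in(0,+\infty]$. There is a constant $C=C(E,g,h)$ such that every global regular solution of energy $E$ has the following properties.

$i)$ For all $T>0$,
$$
\big|\langle\ME+\cB-E_p\rangle_T\big|\le\frac{C\sqrt{K_0}}{T}.
$$

$ii)$ For all $t_2\ge t_1\ge CK_0$,
$$
\Big|\int_{t_1}^{t_2}(\ME+\cB-E_p)\dd t\Big|\le C.
$$
\end{theo}

\begin{rema}
$i)$ The rate $1/T$ is optimal. Consider a non-trivial time-periodic wave with zero velocity at $t=0$, such as a standing wave of~\cite{IPT}. Its virial is periodic, and is not constant by~\eqref{virial}. Hence $T\langle\ME+\cB-E_p\rangle_T$ does not tend to $0$.

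$ii)$ In infinite depth we have $\frac12E_k\le\ME\le\frac32E_k$. So, for every global solution, the limit points of $\langle E_p\rangle_T$ as $T\to+\infty$ lie in $[E/3,3E/5]$.

$iii)$ The theorem does not say which solutions are global. Existence for all positive times is used in the proof, and we make no claim about solutions with a finite lifespan.
\end{rema}

\subsection{A priori bounds}

The energy controls $\eta$ in $L^2$, whereas the virial requires $L^3$ and a bound on the depth of the troughs. The next theorem provides both.

\begin{theo}[A priori bounds]\label{T:apriori}
Under the assumptions of Theorem~\ref{T:main}, there is a constant $C=C(E,g,h)$ such that:

$i)$ for all $t\ge0$, $\|\eta(t)\|_{L^\infty}+\|B(t)\|^2_{L^\infty}\le C(K_0+t^{2/3})$;

$ii)$ for all $t\ge CK_0$, $\|\eta(t)\|_{L^3}\le C$ and $\min_x\eta(t,x)\ge-C$;

$iii)$ if $\eta$ and $\psi$ are even in $x$, as for waves in a rectangular tank, then $\|\eta(t)\|_{L^\infty}\le C$ for all $t\ge CK_0$.
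\end{theo}

We do not know whether $iii)$ holds without symmetry, nor whether Theorem~\ref{T:main} holds for $d\ge2$. In any dimension we have the following simpler statement. It improves \eqref{AZest}, since $\|\eta\|_{L^\infty}\le C\|\nabla_x\eta\|_{L^\infty}$, and it gives equipartition whenever the amplitude is $o(t^2)$.

\begin{prop}\label{P:alld}
Let $d\ge1$. There is $C=C(d,g,h)$ such that every regular solution on $[0,T]$ satisfies
$$
\big|\langle\ME+\cB-E_p\rangle_T\big|\le\frac{CE}{T}\Big(1+\|\eta\|_{L^\infty([0,T]\times\T^d)}\Big)^{1/2}.
$$
\end{prop}

Let us describe the proof of Theorem~\ref{T:apriori}. Since the pressure is non-negative, $\phi$ is a subsolution of the Hamilton--Jacobi equation of free fall. This forces a crest of large height $A$ to travel horizontally at a speed at least of order $\sqrt A$. Surface particles cannot overtake one another, so they all drift at this speed. The drift can only change slowly, which gives the exponent $2/3$. These arguments need an upper bound on the vertical velocity, which we obtain from a convexity property of $\max_x(\xi\eta-\psi)$, where $\xi$ is a free-fall velocity (Lemma~\ref{L:convex}). Finally, two virial identities localized in height show that tall crests contain very little fluid.

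Several tools come from earlier work. The sign of the pressure is classical; see Bouligand~\cite{Bou}, and Wu~\cite{Wu} and Lannes~\cite{Lan} for the Taylor coefficient. Testing a subsolution along paths is standard in Hamilton--Jacobi theory, and least action principles for free-surface potential flows are studied by Liu, Pego and Slep\v cev~\cite{LPS}. Lemma~\ref{L:oleinik} is an analogue of Oleinik's one-sided inequality. The selection of a time in \S\ref{S:vertical} is a doubling argument as in~\cite{PQS}. The identity of \S\ref{S:horizontal} is a localized, horizontal version of the one used by Sideris~\cite{Sid} to prove that drops spread. For other multiplier estimates for water waves, see~\cite{Ala,AIT}.

\subsection{Plan of the paper}

Section~\ref{S:2} contains the lemmas on the motion of surface particles. Statement $i)$ of Theorem~\ref{T:apriori} is proved in Section~\ref{S:3}, and statements $ii)$ and $iii)$ in Section~\ref{S:4}. Theorem~\ref{T:main} and Proposition~\ref{P:alld} follow in Section~\ref{S:5}. Two elementary trace inequalities are proved in Appendix~\ref{S:A}.

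\section{Motion of the free surface}\label{S:2}

In Sections~\ref{S:2}--\ref{S:4} we take $d=1$ and set $L=2\pi$. After replacing $(\eta,\psi)(t)$ by $(\eta,g^{-1/2}\psi)(t/\sqrt g)$, we assume that $g=1$. The letters $C$ and $c$ denote positive constants depending only on $E$ and $h$, unless a subscript indicates a further dependence. The subscripts $t,x,y$ denote derivatives. The symbols $\|\cdot\|$, $\max$ and $\min$ refer to the supremum norm and the extrema in $x$, and $\iint$ is an integral over $\Omega(t)$ unless stated otherwise.

The results of this section hold for regular solutions on any time interval. They therefore apply also to the reversed solution $(\eta,-\psi)(-t)$.

\subsection{Basic identities}

For a regular solution, $\nabla\phi$ and $P$ are $C^1$ in space up to the boundary, $\phi$ is $C^1$ in $(t,x,y)$, and $V,B$ are $C^1$ in $(t,x)$; see \cite{ABZ,Ala,AZ}. The pressure satisfies $-\Delta P=|\nabla^2\phi|^2$, with $P_y=-1$ on the bottom, or $P\to+\infty$ as $y\to-\infty$. By the maximum principle,
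$$
P\ge0,\qquad a:=-P_y|_{y=\eta}\ge0,\qquad \min(0,\min B)\le\phi_y\le\max(0,\max B).
$$

A \emph{particle} is a curve $(X(t),Y(t))\in\R^2$ with $\dot X=V(t,X)$ and $Y=\eta(t,X)$. Then $\dot Y=B(t,X)$. Since $\nabla P=a(\eta_x,-1)$ on the surface, \eqref{WW} gives
\begin{equation}\label{particle}
\ddot X=-a\eta_x,\qquad \ddot Y=a-1\ge-1,\qquad \ddt\psi(t,X)=\tfrac12(\dot X^2+\dot Y^2)-Y.
\end{equation}
The flow of $V$ is increasing and commutes with translation by $L$. So any two particles satisfy
\begin{equation}\label{order}
\big|(X_1-X_2)(t)-(X_1-X_2)(t')\big|\le L\qquad\text{for all }t,t'.
\end{equation}
If $(x(t),y(t))$ is any Lipschitz path in $\overline{\Omega(t)}$, Bernoulli's equation and $P\ge0$ give
\begin{equation}\label{sub}
\ddt\phi(t,x(t),y(t))\le\tfrac12(\dot x^2+\dot y^2)-y .
\end{equation}

Let $D_t=\partial_t+\nabla\phi\cdot\nabla$, and let $f(t,x,y)$ be a Lipschitz weight, periodic in $x$, which vanishes near the bottom. Since $P=0$ on the surface,
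\begin{equation}\label{transport}
\ddt\iint f=\iint D_tf,\qquad
\ddt\iint f\nabla\phi=\iint\big(D_tf\,\nabla\phi+P\nabla f-fe_y\big).
\end{equation}
If $f$ vanishes for $y\le Y(t)$, where $(X,Y)$ is a particle, periodicity is not needed, provided that we integrate over the \emph{cell}
$$
\omega(t)=\{(x,y)\in\R^2:\ X(t)<x<X(t)+L,\ -h<y<\eta(t,x)\}.
$$
Indeed, $f$ then vanishes on the vertical sides of the cell.

A depth $b$ is called \emph{admissible} at time $t$ if $b=h<+\infty$, or if $h=+\infty$ and $b\ge1+\|\eta_-(t)\|$, where $\eta_-=\max(-\eta,0)$. Let $\beta(t)$ be the mean value of $\psi(t)$. By Appendix~\ref{S:A}, for admissible $b$,
\begin{equation}\label{base}
|\phi(t,x,-b)-\beta(t)|\le C\sqrt b,\qquad -C\le\beta'(t)\le0 .
\end{equation}
In particular, if $B(t)\ge-v$ with $v\ge0$, then
\begin{equation}\label{psilow}
\psi(t)\ge\beta(t)-C\sqrt b-v(\eta(t)+b).
\end{equation}

\subsection{Two maximum principles}

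\begin{lemm}\label{L:oleinik}
If $\eta(t_1)\le H_1$ and $s>0$, then
$$
\phi_y\ge\frac{y-H_1}{s}-\frac s2\qquad\text{in }\overline{\Omega(t_1+s)}.
$$
\end{lemm}
\begin{proof}
The function $s\phi_y-y+H_1+s^2/2$ is harmonic. Along a particle it is non-negative at $s=0$ and has derivative $sa\ge0$. It is positive on the bottom, or tends to $+\infty$ as $y\to-\infty$. Hence it is non-negative.
\end{proof}

We shall use twice the following fact. Let $Z(t,\alpha)$ and $\partial_t^2Z$ be continuous, with $\alpha$ in a compact set, and suppose that $\partial_t^2Z(t,\alpha)\ge0$ whenever $\alpha$ maximizes $Z(t,\cdot)$. Then $M(t)=\max_\alpha Z(t,\alpha)$ is convex. Indeed, $M$ is continuous and
$$
\liminf_{\varepsilon\to0}\varepsilon^{-2}\big(M(t+\varepsilon)+M(t-\varepsilon)-2M(t)\big)\ge0\quad\text{at every }t.
$$

\begin{lemm}\label{L:convex}
Let $\xi(t)=t_*-t$. The function
$$
\cK(t)=\max\big(\xi(t)\eta(t)-\psi(t)\big)+\xi(t)^3/6
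$$
is convex for $t\le t_*$. Moreover $\xi y-\phi+\xi^3/6\le\cK(t)$ in $\overline{\Omega(t)}$ for $t<t_*$.
\end{lemm}
\begin{proof}
Let $t<t_*$. The harmonic function $\xi y-\phi$ is strictly increasing in $y$ at the bottom, or tends to $-\infty$ as $y\to-\infty$. So it attains its maximum on the surface, which proves the last assertion. At a maximum point, its derivative in the outward direction $(-\eta_x,1)$ is non-negative:
$$
\xi-B+V\eta_x\ge0 .
$$
Along a particle, set $Z=\xi Y-\psi(t,X)+\xi^3/6$. By \eqref{particle},
$$
\dot Z=-\tfrac12\big(V^2+(B-\xi)^2\big),\qquad \ddot Z=a(\xi-B+V\eta_x).
$$
Thus $\ddot Z\ge0$ for every maximizing particle, and $\cK$ is convex. The end point $t_*$ is included by continuity.
\end{proof}

\subsection{Troughs}

\begin{lemm}\label{L:trough}
Let $h=+\infty$. There is $C$ with the following property. If $D\ge C$ and a particle satisfies $Y\le-D$ on an interval $J$, then $|J|\le CD^{-1/2}$ and $|X(t)-X(t')|\le C$ for $t,t'\in J$.
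\end{lemm}
\begin{proof}
Fix $f_0\in C_0^\infty((-1,-\frac12))$ with $0\le f_0\le1$ and $\int f_0=\frac14$. Set $f(y)=f_0(y/D)$ and $F(y)=\int_{-\infty}^yf$. We integrate over the cell of the particle.

Since $\int\eta^2\le2E$, the part of the layer $-D<y<-D/2$ lying above the surface has area at most $4E/D$. So $\iint f\ge D$ for large $D$. Let $\bar x=\iint fx/\iint f\in[X,X+L]$. By \eqref{transport},
$$
\dot{\bar x}\iint f=\iint\big(f\phi_x+f'\phi_y(x-\bar x)\big).
$$
The Cauchy--Schwarz inequality gives $|\iint f\phi_x|\le C\sqrt D$ and $|\dot{\bar x}|\le CD^{-1/2}$.

Now let $\cQ=\iint\big(f(x-\bar x)\phi_x-F\phi_y\big)$. In its derivative the pressure terms cancel:
$$
\cQ'=\iint\Big(F+f(\phi_x^2-\phi_y^2)-\dot{\bar x}f\phi_x+f'(x-\bar x)\phi_x\phi_y\Big)\ge\iint F-C .
$$
We have $F=D/4$ for $y\ge-D/2$, and $\int(\eta+D/2)_+\dd x\ge LD/2$. Hence $\cQ'\ge cD^2$. On the other hand, the fluid above $y=-D$ has area at most $CD$, so $|\cQ|\le CD^{3/2}$. This bounds $|J|$. The bound on $X$ then follows from the one on $\dot{\bar x}$.
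\end{proof}

Let $v\ge1$. If $B\ge-v$, a particle needs a time at least $D/v$ to descend from $-D$ to $-2D$. Therefore
\begin{equation}\label{depth1}
\|\eta_-(t_2)\|\le2\|\eta_-(t_1)\|+Cv^{2/3}\qquad\text{if }B\ge-v\text{ on }[t_1,t_2].
\end{equation}
If $|B|\le v$ on an interval $J$ with $|J|\ge1$, a particle which reaches $-2D$ stays below $-D$ on a subinterval of length at least $\min(1,D/v)$. Therefore
\begin{equation}\label{depth2}
\|\eta_-\|\le Cv^{2/3}\ \text{ on }J\qquad\text{if }|B|\le v\text{ on }J\text{ and }|J|\ge1 .
\end{equation}
Both estimates are trivially true when $h<+\infty$.

\subsection{Horizontal motion}

The first lemma says that a fast horizontal drift requires a tall crest.

\begin{lemm}\label{L:drift}
Let $t_2=t_1+s$ with $s>0$. Assume that $B(t_1)\ge-v$ with $v\ge0$, that $b$ is admissible at $t_1$, and that $\eta\le\bar A$ on $[t_1,t_2]$. Then every particle satisfies
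$$
\big(|X(t_2)-X(t_1)|-L\big)_+^2\le2s\Big(v\big(\max\eta(t_1)+b\big)+C\sqrt b+s\bar A\Big).
$$
\end{lemm}
\begin{proof}
Choose a particle with $\psi(t_2,X(t_2))\le\beta(t_2)\le\beta(t_1)$. By \eqref{particle} and \eqref{psilow},
$$
\frac12\int_{t_1}^{t_2}\dot X^2\dd t\le v(\max\eta(t_1)+b)+C\sqrt b+s\bar A .
$$
Apply the Cauchy--Schwarz inequality and then \eqref{order}.
\end{proof}

The second lemma says that a tall crest, however thin, contains a path whose horizontal velocity is almost constant.

\begin{lemm}\label{L:path}
Let $0<\sigma\le v$.

$i)$ Assume that $|B|\le v$ on $[t_0-2\sigma,t_0+2\sigma]$ and that $\max\eta(t_0)\ge8v\sigma$. Then, for every particle, $X$ is within $C$ of an affine function on $[t_0-\sigma,t_0+\sigma]$.

$ii)$ Let $t_2=t_1+n\sigma$ with $n\ge1$ an integer. Assume that $|B|\le v$ on $[t_1-2\sigma,t_2+2\sigma]$, and that a particle satisfies $Y\ge8v\sigma$ on $[t_1,t_2]$. Then there are $U\in\R$ and a Lipschitz function $x(t)$ such that, on $[t_1,t_2]$,
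$$
|x-X|\le L,\qquad|\dot x-U|\le Cn/\sigma,\qquad\eta(t,x(t))\ge Y(t)-12v\sigma .
$$
\end{lemm}
\begin{proof}
$i)$ Put $\delta=v\sigma$. Take a particle $(X,Y)$ with $\ell:=Y(t_0)-8\delta\ge0$. The component of $\{\eta(t_0,\cdot)>\ell\}$ containing $X(t_0)$ is an interval of length at most $L$, because $\eta$ has mean zero. Let $I(t)$ be the image of its closure under the flow of $V$. For $|t-t_0|\le2\sigma$ we have $|I(t)|\le L$ and
\begin{equation}\label{cluster}
\eta\ge\ell-2\delta\ \text{ on }I(t),\qquad\eta\le\ell+2\delta\ \text{ on }\partial I(t),\qquad\ell+6\delta\le Y(t)\le\ell+10\delta .
\end{equation}
Let $p=\delta/L$ and
$$
M_\pm(t)=\max_{x\in I(t)}\big(\eta(t,x)\pm px\big),\qquad M_0(t)=\max_{x\in I(t)}\eta(t,x).
$$
By \eqref{cluster}, $M_\pm$ is attained only at interior points, where $\eta_x=\mp p$. For the particle at such a point, \eqref{particle} shows that the second derivative of its height $\pm\,p$ times its abscissa is $a(1+p^2)-1\ge-1$. Hence the two functions $M_\pm+(t-t_0)^2/2$ are convex.

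Their sum has oscillation at most $C\delta$ on $[t_0-2\sigma,t_0+2\sigma]$. Indeed, $0\le M_++M_--2M_0\le\delta$, the function $M_0$ is $v$-Lipschitz, and $\sigma^2\le\delta$. So the derivative of the sum is bounded by $C\delta/\sigma$ on $[t_0-\sigma,t_0+\sigma]$. Both summands have non-decreasing derivatives, and thus each of these derivatives has oscillation at most $C\delta/\sigma$ there. Define
$$
x_0(t)=\frac{M_+(t)-M_-(t)}{2p}.
$$
Then $\dot x_0$ has oscillation at most $C/\sigma$ on $[t_0-\sigma,t_0+\sigma]$. Writing $I(t)=[x_-,x_+]$, we have $px_-\le M_+-M_0\le px_+$ and $px_-\le M_0-M_-\le px_+$. So $x_0(t)\in I(t)$, and $|x_0-X|\le L$. With \eqref{order}, this proves $i)$. By \eqref{cluster} we also have $\eta(t,\cdot)\ge Y(t)-12\delta$ between $x_0(t)$ and $X(t)$.

$ii)$ Apply this construction to the given particle at each time $s_j=t_1+j\sigma$, $0\le j\le n$, and call $x_j$ the resulting path. On $[s_j,s_{j+1}]$ set
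$$
x=(1-\theta)x_j+\theta x_{j+1},\qquad\theta=(t-s_j)/\sigma .
$$
The first and third properties follow at once. Since $|x_{j+1}-x_j|\le2L$ on this interval, the mean values of $\dot x_j$ and $\dot x_{j+1}$ on it differ by at most $4L/\sigma$. So $\dot x$, $\dot x_j$ and $\dot x_{j+1}$ stay within $C/\sigma$ of one number there. Summing over $j$ gives the second property.
\end{proof}

\section{Growth of the amplitude}\label{S:3}

From now on the solution is global. With a large constant $C_*\ge1$ to be fixed below, set
$$
H_0=C_*K_0,\qquad\cH(t)=\max\Big(H_0,\ \sup_{0\le t'\le t}\|\eta(t')\|\Big).
$$
The function $\cH$ is non-decreasing and locally Lipschitz, and $\cH'\le\|B\|$ almost everywhere.

\subsection{The vertical velocity}\label{S:vertical}

\begin{prop}\label{P:B}
There are constants $\Lambda\ge3$ and $C_*$, depending only on $E$ and $h$, such that $\|B(t)\|\le\Lambda\sqrt{\cH(t)}$ for all $t\ge0$.
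\end{prop}
\begin{proof}
We first note that
\begin{equation}\label{Blow}
B(t)\ge-3\sqrt{\cH(t)} .
\end{equation}
If $t\ge\sqrt{\cH(t)}$, this follows from Lemma~\ref{L:oleinik} with $s=\sqrt{\cH(t)}$. Otherwise it follows from $B(t)\ge-\|B(0)\|-t$.

For the upper bound we argue by contradiction. We shall choose a large integer $K\ge6$, and then $\Lambda\ge K$ and $C_*$ large in terms of $K$. The constants $C$ are independent of all three, and the constants $C_K$ are independent of $\Lambda$ and $C_*$.

\smallskip
\emph{Step 1: choice of a time.} Let $\rho=\max B/\cH$, and suppose that $\rho\sqrt\cH\ge\Lambda$ at some time $t_1$. If $\rho(t)>2\rho(t_1)$ for some $t\in[t_1,t_1+K/\rho(t_1)]$, replace $t_1$ by $t$. This preserves the inequality $\rho\sqrt\cH\ge\Lambda$. The process stops, since the times remain in a compact interval, on which $\rho$ is bounded. For the final $t_1$, put
$$
H=\cH(t_1),\qquad w=\max B(t_1),\qquad\tau=H/w\le\sqrt H/\Lambda\le w/\Lambda^2 .
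$$
On $[t_1,t_1+K\tau]$ we have $\rho\le2/\tau$, and so $|B|\le2\cH/\tau$ by \eqref{Blow}. Thus, on this interval,
$$
\cH(t)\le e^{2(t-t_1)/\tau}H,\qquad|B|\le v:=2e^{2K}w .
$$
Set $t_2=t_1+4\tau$, $t_3=t_1+(K-1)\tau$ and $t_4=t_2+w>t_3$. At time $t_2$ we have $\|\eta\|\le CH$ and $B\ge-C\sqrt H$, and some $b\le CH$ is admissible.

\smallskip
\emph{Step 2: a slow horizontal path.} Take a particle with $\dot Y(t_1)=w$. Since $Y(t_1+s)\ge-H+ws-s^2/2$ and $K\tau\le\sqrt H$,
$$
Y(t)\ge2H+w(t-t_2)\qquad\text{on }[t_2,t_3].
$$
Apply Lemma~\ref{L:path}~$ii)$ on $[t_2,t_3]$ with $\sigma=\tau/\lceil24e^{2K}\rceil$, so that $12v\sigma\le H$. We get a path with $\eta(t,x(t))\ge w(t-t_2)$, $|x-X|\le L$ and $|\dot x-U|\le C_K/\tau$. Lemma~\ref{L:drift}, used with $B(t_2)\ge-C\sqrt H$, gives $|X(t_3)-X(t_2)|\le L+C_K\tau^{1/2}H^{3/4}$. This bounds $U$, and we obtain
\begin{equation}\label{slow}
\dot x^2\le C_K\big(\tau^{-2}+\tau^{-1}H^{3/2}\big)\le C_K\big(C_*^{-2}+\Lambda^{-1}\big)w^2 .
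\end{equation}

\smallskip
\emph{Step 3: convexity.} Let $\xi=t_4-t$, let $\cK$ be as in Lemma~\ref{L:convex}, and put $\cK_0=w^3/6-\beta(t_2)$. A maximum is at least a mean value, so by \eqref{psilow},
$$
\cK_0\le\cK(t_2)\le\cK_0+CwH .
$$
Let $y(t)=-b+\int_{t_2}^t\xi$. The path $(x(t),y(t))$ lies in $\overline{\Omega(t)}$ for $t\in[t_2,t_3]$. Along it, \eqref{sub} gives
$$
\ddt\big(\xi y-\phi+\xi^3/6\big)\ge-\tfrac12\dot x^2 .
$$
By \eqref{base} and the last assertion of Lemma~\ref{L:convex}, it follows that
$$
\cK(t_3)\ge\cK_0-CwH-\frac12\int_{t_2}^{t_3}\dot x^2\dd t .
$$
Recall that $wH=w^2\tau$ and $t_3-t_2=(K-5)\tau$. The slope of $\cK$ between $t_2$ and $t_4$ is at least its slope between $t_2$ and $t_3$. Since $\cK(t_4)=-\min\psi(t_4)$, \eqref{slow} yields
\begin{equation}\label{sixth}
\beta(t_2)-\min\psi(t_4)\ge w^3\Big(\frac16-\frac C{K-5}-C_K\big(C_*^{-2}+\Lambda^{-1}\big)\Big).
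\end{equation}

\smallskip
\emph{Step 4: the opposite bound.} On $[t_2,t_4]$ we have $B\ge-C\sqrt H-w\ge-Cw$. By \eqref{depth1}, some $b'\le C(H+w)$ is admissible at $t_4$. Apply Lemma~\ref{L:oleinik} from the time $t_2$ with $s=w$, integrate in $y$ from $-b'$ to $\eta$, and use \eqref{base}. This gives
$$
\beta(t_2)-\min\psi(t_4)\le Cw+C\sqrt{b'}+\frac1{2w}\Big(\frac{w^2}2+CH+b'\Big)^2\le w^3\Big(\frac18+\frac C\Lambda\Big),
$$
because $H\le w^2/\Lambda^2$ and $w\ge\Lambda$. As $1/8<1/6$, this contradicts \eqref{sixth} when $K$, and then $\Lambda$ and $C_*$, are large.
\end{proof}

\subsection{Tall crests}

\begin{prop}\label{P:crest}
For $\kappa\in(0,1]$ there are positive constants $v_\kappa,c_\kappa,C_\kappa$ with the following property. Let $v\ge v_\kappa$, and let $J$ be a compact interval on which $|B|\le v$ and $|\eta|\le v^2$. Assume that, for some $A\ge\kappa v^2$ and some time $t_a$, a particle satisfies
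$$
Y(t)\ge A-\tfrac12(t-t_a)^2\qquad\text{on }[t_a-2\sqrt A,\,t_a+2\sqrt A]\subset J .
$$

$i)$ For all $t\in J$ with $|t-t_a|\le c_\kappa v^3$, we have $\max\eta(t)\ge c_\kappa v^2$.

$ii)$ There is $U\in\R$ with $A\le\frac74U^2$ such that every particle satisfies
$$
|X(t)-X(t')-U(t-t')|\le C_\kappa(1+|t-t'|)
$$
whenever $t,t'\in J$ are within $v^2$ of $t_a$ and at distance at least $v$ from $\partial J$.
\end{prop}
\begin{proof}
By \eqref{depth2}, some $b\le Cv$ is admissible throughout $J$. Note also that $A\le v^2$.

\smallskip
\emph{Step 1: the crest moves fast.} Let $\theta=\sqrt{9A/5}$. On $[t_a-\theta,t_a+\theta]$ we have
$$
Y(t)\ge\frac A{10}+\frac{\theta^2-(t-t_a)^2}2 .
$$
Apply Lemma~\ref{L:path}~$ii)$ on this interval with step $2\theta/n$, where $n\le C_\kappa$ is the least integer such that $24v\theta/n\le A/10$. We obtain $U$ and $x(t)$ with
\begin{equation}\label{start}
|x-X|\le L,\qquad|\dot x-U|\le C_\kappa/v,\qquad\eta(t,x(t))\ge\tfrac12\big(\theta^2-(t-t_a)^2\big).
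\end{equation}
Let $y(t)=-b+\frac12(\theta^2-(t-t_a)^2)$. The path $(x,y)$ stays in the fluid, and it starts and ends at depth $b$. By \eqref{base} and \eqref{sub},
$$
-C\sqrt b-C\theta\le\int_{t_a-\theta}^{t_a+\theta}\Big(\frac{\dot x^2+\dot y^2}2-y\Big)\dd t\le\theta\Big(|U|+\frac{C_\kappa}v\Big)^2-\frac{\theta^3}3+2b\theta .
$$
Thus $(|U|+C_\kappa/v)^2\ge\frac35A-C_\kappa v$, and $U^2\ge\frac47A$ for large $v$. In particular $|U|\ge2\lambda v$, where $\lambda=\sqrt\kappa/3$.

\smallskip
\emph{Step 2: fast motion requires a crest.} Let $s=\lambda^2v/6\le\theta$. Suppose that $[t,t+s]\subset J$ and $|X(t+s)-X(t)|\ge\lambda vs$. Lemma~\ref{L:drift} with $\bar A=\max\eta(t)+vs$ gives
$$
(\lambda vs-L)^2\le2s\big(2v\max\eta(t)+Cv^2+vs^2\big).
$$
Since $2vs^3=\frac13\lambda^2v^2s^2$, we get $\max\eta(t)\ge\lambda^2vs/8$ for large $v$. By time reversal, the same bound holds for $\max\eta(t+s)$. Set $m=\lceil64/\lambda^2\rceil$ and $\sigma=s/m$. Both maxima are then at least $8v\sigma$.

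\smallskip
\emph{Step 3: propagation.} Let $s_j=t_a+j\sigma$ and $U_j=(X(s_{j+1})-X(s_j))/\sigma$. By \eqref{start}, $|U_j-U|\le C_\kappa/v$ for $-m\le j<m$.

Suppose that $j\ge0$, that $s_j\in J$, and that $U_{j-m},\dots,U_{j-1}$ are within $\lambda v$ of $U$. Then $|X(s_j)-X(s_j-s)|\ge\lambda vs$, and Step~2 gives $\max\eta(s_j)\ge8v\sigma$. If moreover $s_j+2\sigma\in J$, Lemma~\ref{L:path}~$i)$ shows that $X$ is within $C$ of an affine function on $[s_{j-1},s_{j+1}]$. Hence $|U_j-U_{j-1}|\le C_\kappa/v$.

By induction, $|U_j-U|\le C_\kappa(1+j)/v\le\lambda v$ as long as $j\le c_\kappa v^2$ and $s_j+2\sigma\in J$. The same argument works for $j\le0$. Consequently, after decreasing $c_\kappa$, each time $t$ in $i)$ is within $2\sigma$ of a time $s_j$ at which $\max\eta\ge8v\sigma$. So $\max\eta(t)\ge6v\sigma$, which proves $i)$.

In the range of times considered in $ii)$, we have $|j|\le C_\kappa v$ and hence $|U_j-U|\le C_\kappa$. Moreover $X$ is within $C$ of its piecewise affine interpolant at the times $s_j$. This proves $ii)$ for the given particle, and \eqref{order} extends it to all particles.
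\end{proof}

\subsection{Proof of Theorem~\ref{T:apriori}, statement $i)$}

By Proposition~\ref{P:B}, the function $\sqrt\cH$ is $\Lambda/2$-Lipschitz. Let $M\ge4$ be a large constant, and let $t$ be a time at which $H:=\|\eta(t)\|=\cH(t)\ge MH_0$. Then $t\ge\sqrt H/\Lambda$. On $J=[0,t+\sqrt H/\Lambda]$ we have $|B|\le v$ and $|\eta|\le v^2$, where $v=2\Lambda\sqrt H$.

By \eqref{depth2}, $\max\eta(t)=H$ if $M$ is large. A particle which is at height $H$ at time $t$ satisfies $Y(t')\ge H/2$ for $|t'-t|\le\sqrt H/(4\Lambda)$. So Proposition~\ref{P:crest} applies with $t_a=t$, $A=H/(64\Lambda^2)$ and $\kappa=1/(256\Lambda^4)$. If $t\le c_\kappa v^3$, it gives $\max\eta(0)\ge c_\kappa v^2$, which is false for large $M$. Hence $H\le Ct^{2/3}$.

We have proved that $\cH(t)\le MH_0+Ct^{2/3}$ for all $t$. Together with Proposition~\ref{P:B}, this is statement $i)$.

\section{Localized virial identities}\label{S:4}

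In this section we prove statements $ii)$ and $iii)$ of Theorem~\ref{T:apriori} at a fixed time $t_0\ge C_1K_0$, where $C_1$ is a large constant.

\subsection{Choice of a moving frame}

By statement $i)$, the function $\|\eta(t)\|-|t-t_0|$ attains its maximum over $t\ge0$, at some time $t_*$. Let $H=\|\eta(t_*)\|$. Then
$$
|t_*-t_0|\le H,\qquad\|\eta(t)\|\le H+|t-t_0|\quad\text{for all }t\ge0 .
$$
If $H$ is bounded by a constant, there is nothing to prove. We may thus assume that $H$ is as large as we wish in terms of $E$ and $h$. Statement $i)$ gives $H\le C(K_0+(t_0+H)^{2/3})$, so $H\le t_0/4$ if $C_1$ is large.

On $[t_0-3H,t_0+3H]$ we have $|\eta|\le4H$. Lemma~\ref{L:oleinik} with $s=2\sqrt H$, and its time reversal, give
$$
|B|\le v:=5\sqrt H\qquad\text{on }J=[t_0-2H,t_0+2H].
$$
Let $J_1=[t_0-H,t_0+H]$, and let $A$ be the maximum of $\eta$ over $J_1\times\T$. By \eqref{depth2}, $A\ge H$. Consider a particle which reaches the height $A$ at a time $t_1\in J_1$, and put $t_a=t_1+\dot Y(t_1)$. Since $\ddot Y\ge-1$, we have $Y(t)\ge A-\frac12(t-t_a)^2$ for all $t$. So Proposition~\ref{P:crest} applies with $\kappa=1/25$. It provides $U$ such that, on $J_1$,
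\begin{equation}\label{frame1}
|\phi_y|\le v,\qquad\eta\le\min\big(v^2,\tfrac74U^2\big),\qquad|U|\ge v/7,
\end{equation}
and such that every particle satisfies
\begin{equation}\label{frame2}
|X(t)-X(t')-U(t-t')|\le C\qquad\text{for }t,t'\in J_1,\ |t-t'|\le1 .
\end{equation}

If the solution is even, there is a particle with $X\equiv0$. Then \eqref{frame2} gives $|U|\le C$, which contradicts \eqref{frame1} for large $H$. This proves statement $iii)$.

Next let $J_2=[t_0-H/2,t_0+H/2]$. We claim that
\begin{equation}\label{shallow}
\eta\ge-C\qquad\text{on }J_2 .
\end{equation}
Only the case $h=+\infty$ needs a proof. Suppose that $\min\eta(t)=-2D$ with $t\in J_2$ and $D$ large. Some particle stays below $-D$ on $[t,t+D/v]\subset J_1$. By Lemma~\ref{L:trough}, $D/v\le1$ and its horizontal displacement is at most $C$. So \eqref{frame2} gives $|U|D/v\le C$, and $D\le C$ by \eqref{frame1}.

Thus some $b\le C$ is admissible throughout $J_2$. It remains to bound $\int\eta_+^3$ at time $t_0$.

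\subsection{A horizontal virial identity}\label{S:horizontal}

The fluid lying well above the mean level travels at velocity $U$ and has little pressure.

\begin{lemm}\label{L:horizontal}
There is a constant $\delta_0\ge1$ such that the function
$$
\cR(t)=\iint(y-\delta_0)_+\big((\phi_x-U)^2+P\big)
$$
has integral at most $C$ over every subinterval of $J_2$ of length $1$.
\end{lemm}
\begin{proof}
Let $\delta_0\le\delta\le v$ and $\sigma=\delta/(2v)\le1/2$. Take $f(y)\in[0,1]$ with $f=0$ for $y\le\delta/2$, $f=1$ for $y\ge\delta$, and $|f'|\le2/\delta$. Set
$$
r(t)=\iint f^2\big((\phi_x-U)^2+P\big),\qquad S(t_1)=\int_{|t-t_1|\le\sigma/2}r(t)\dd t .
$$
Suppose that $[t_1-\sigma,t_1+\sigma]\subset J_1$. A particle with $Y(t_1)\le0$ stays below $\delta/2$ on this interval. In its cell, $\tilde x=x-X(t_1)-U(t-t_1)$ is bounded by $C$, in view of \eqref{frame2}. Let $\chi(t)\in[0,1]$ equal $1$ for $|t-t_1|\le\sigma/2$ and $0$ for $|t-t_1|\ge\sigma$, with $|\chi'|\le4v/\delta$. By \eqref{transport},
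$$
\ddt\iint_{\omega(t)}\chi^2f^2\tilde x(\phi_x-U)=\chi^2r+2\iint_{\omega(t)}\chi f\,(\chi'f+\chi f'\phi_y)\,\tilde x(\phi_x-U).
$$
Integrate in time. The Cauchy--Schwarz inequality and the energy bound give
$$
S(t_1)\le\int\chi^2r\dd t\le\frac C{\delta^2}\int_{|t-t_1|\le\sigma}\Big(1+v^2\iint f^2\Big)\dd t .
$$
We use this in two ways. First, $\iint f^2\le\int\eta_+\le C$, so $S(t_1)\le C\sigma v^2$. Second, by \eqref{frame1},
$$
v^2\iint f^2\le49\,U^2\iint f^2\le C(r+1).
$$
If $\delta_0$ is large, it follows that
$$
S(t_1)\le\frac{C\sigma}{\delta^2}+\frac14\Big(S(t_1-\sigma/2)+S(t_1+\sigma/2)\Big).
$$
For $t_1\in J_2$ we can iterate this $\lfloor v\rfloor$ times without leaving $J_1$. We get
$$
S(t_1)\le C\sigma\delta^{-2}+C2^{-v}\sigma v^2\le C\sigma\delta^{-2}.
$$
So the integral of $r$ over a unit subinterval of $J_2$ is at most $C\delta^{-2}$. The lemma follows, because for $y\le v^2$,
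$$
(y-\delta_0)_+\le\int_{\delta_0}^v\mathbf 1_{\{y>\delta\}}\dd\delta+v^2\,\mathbf 1_{\{y>v\}}.\qedhere
$$
\end{proof}

\subsection{A vertical virial identity}

Put $z=y-\delta_0$, $z_0=U^2/32$ and $\varphi=\phi-\beta(t)$. Define
$$
f(z)=\min(z_+,z_0),\qquad F(z)=\int_0^zf,\qquad\mu(t)=\int_\T(\eta-\delta_0)_+^2\dd x,
$$
and consider
$$
\cQ(t)=\iint\Big(f\varphi-\frac12F\phi_y\Big).
$$
On $J_2$ we have $|\varphi|\le Cv^3$ in the region $z\ge0$, by \eqref{base}, \eqref{frame1} and \eqref{shallow}. Since $f\le z_+$ and $F\le v^2z_+$ in the fluid,
\begin{equation}\label{Qbound}
|\cQ|\le Cv^3\mu\le Cv^3 .
\end{equation}
We have $D_t\varphi=\frac12|\nabla\phi|^2-P-y-\beta'$. In the derivative of $\cQ$ the terms in $\phi_y^2$ cancel, and \eqref{transport} gives
\begin{equation}\label{Qprime}
\cQ'=\iint f'\varphi\,\varphi_y+\iint\Big(f\big(\tfrac12\phi_x^2-y-\tfrac32P-\beta'\big)+\tfrac12F\Big).
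\end{equation}

We compute the first integral along vertical lines and drop the non-negative upper boundary term. By \eqref{base} and the energy bound,
$$
\iint f'\varphi\,\varphi_y\ge-\frac12\int_{\{\eta>\delta_0\}}\varphi(t,x,\delta_0)^2\dd x\ge-C .
$$
In the second integral we use
$$
\beta'\le0,\qquad\phi_x^2\ge\tfrac{31}{32}U^2-31(\phi_x-U)^2,\qquad F(z)\ge(z-z_0/2)f(z).
$$
It is therefore at least $\int_\T\Gamma\big((\eta-\delta_0)_+\big)\dd x-C\cR$, where
$$
\Gamma(Z)=\int_0^Zf(z)\Big(\frac{31}{64}U^2-\delta_0-\frac z2-\frac{z_0}4\Big)\dd z .
$$
The mean value of $z$ on $[0,Z]$ with respect to $f\dd z$ is at most $(Z+z_0)/2$. For $0\le Z\le\frac74U^2$ we also have $F(Z)\ge\frac12Z\min(Z,z_0)\ge Z^2/112$. Hence, for such $Z$ and for large $v$,
$$
\Gamma(Z)\ge F(Z)\Big(\frac{31}{64}U^2-\delta_0-\frac Z4-\frac{z_0}2\Big)\ge F(Z)\Big(\frac{U^2}{32}-\delta_0\Big)\ge cv^2Z^2 .
$$
This is where the constant $7/4<2$ of Proposition~\ref{P:crest} is needed. We conclude that, on $J_2$,
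\begin{equation}\label{coercive}
\cQ'\ge cv^2\mu-C(1+\cR).
\end{equation}

By \eqref{Qbound}, this implies $\cQ'\ge(c/v)|\cQ|-C(1+\cR)$. Let $t\in[t_0,t_0+v]$ and $T=H/4=v^2/100$. Integrating forward from $t$, and using \eqref{Qbound} and Lemma~\ref{L:horizontal}, we find
$$
\cQ(t)\le e^{-cT/v}\cQ(t+T)+C\int_0^Te^{-cs/v}\big(1+\cR(t+s)\big)\dd s\le Cv .
$$
Integrating from $t-T$ to $t$ gives $\cQ(t)\ge-Cv$ in the same way. Now \eqref{coercive} yields
\begin{equation}\label{mu}
\int_{t_0}^{t_0+v}\mu\dd t\le\frac Cv .
\end{equation}

Finally, let $G(t)=\int_\T(\eta-\delta_0)_+^3\dd x=3\iint z_+^2$. By \eqref{frame1} and \eqref{transport},
$$
G\le v^2\mu,\qquad|G'|=6\Big|\iint z_+\phi_y\Big|\le3v\mu .
$$
Therefore, by \eqref{mu},
$$
G(t_0)\le\int_{t_0}^{t_0+v}\Big(\frac Gv+|G'|\Big)\dd t\le4v\int_{t_0}^{t_0+v}\mu\dd t\le C .
$$
With \eqref{shallow}, this proves statement $ii)$ and completes the proof of Theorem~\ref{T:apriori}.

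\section{Equipartition of energy}\label{S:5}

We return to general $g>0$ and write $I(t)=\int\eta\psi\dd x$. By \eqref{virial},
\begin{equation}\label{integrated}
\int_{t_1}^{t_2}(\ME+\cB-E_p)\dd t=\frac12\big(I(t_2)-I(t_1)\big).
\end{equation}
Apply Lemma~\ref{L:trace} with the smallest admissible depth. In any dimension, it gives
\begin{equation}\label{Ibound}
I(t)^2\le C(d,h)\,E_k\int_{\T^d}\eta^2\big(1+\eta_++\|\eta_-\|_{L^\infty}\big)\dd x .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:alld}]
Since $E_k\le E$ and $\int\eta^2\le2E/g$, \eqref{Ibound} gives
$$
|I(t)|\le CE\big(1+\|\eta(t)\|_{L^\infty}\big)^{1/2}.
$$
Insert this in \eqref{integrated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $t\ge CK_0$, Theorem~\ref{T:apriori}~$ii)$ and \eqref{Ibound} give $|I(t)|\le C$. For $t\le CK_0$, Theorem~\ref{T:apriori}~$i)$ gives $\|\eta(t)\|_{L^\infty}\le C'K_0$, and hence $|I(t)|\le C''\sqrt{K_0}$. Both statements now follow from \eqref{integrated}.
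\end{proof}

\appendix
\section{Trace inequalities}\label{S:A}

Here $d\ge1$, and admissible depths and the mean value $\beta$ are defined as in Section~\ref{S:2}.

\begin{lemm}\label{L:trace}
There is $C=C(d,h)$ such that, for every admissible $b$,
$$
\sup_x|\phi(x,-b)-\beta|\le C\sqrt{bE_k},\qquad
\Big|\int_{\T^d}\eta\psi\dd x\Big|^2\le CE_k\int_{\T^d}\eta^2(\eta+b)\dd x .
$$
\end{lemm}
\begin{proof}
Let $r=\min(1,h/2)$. After an even reflection across the bottom if $h<+\infty$, the function $\phi$ is harmonic for $|y+b|<r$. The mean value inequality gives
\begin{equation}\label{gradbase}
|\nabla_{x,y}\phi(x,-b)|\le C\sqrt{E_k}.
\end{equation}
So $\phi(\cdot,-b)$ has oscillation at most $C\sqrt{E_k}$. Next,
$$
|\psi(x)-\phi(x,-b)|\le(\eta(x)+b)^{1/2}\Big(\int_{-b}^{\eta(x)}(\partial_y\phi)^2\dd y\Big)^{1/2}.
$$
Integrate this in $x$, with the weight $1$ for the first estimate and the weight $|\eta|$ for the second. The Cauchy--Schwarz inequality concludes the proof, since $\int\eta\dd x=0$ and $\eta+b\ge r$.
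\end{proof}

It remains to justify the bound on $\beta'$ in \eqref{base}. It is shown in \cite[\S3.2]{AZ} that
$$
\ddt\int_{\T^d}\psi\dd x=-\frac12\int_{\T^d}|\nabla_x\phi(t,x,-h)|^2\dd x .
$$
This is the Rellich identity obtained by integrating $\partial_y\phi\,\Delta_{x,y}\phi=0$ over $\Omega(t)$. When $h=+\infty$, the same computation gives $0$ on the right-hand side. With \eqref{gradbase}, we obtain $-CE\le\beta'\le0$.

\end{document}
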